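# Exact bounds on the phase correlations of a one-dimensional bosonic Josephson junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the thermal phase correlations of two tunnel-coupled one-dimensional Bose gases directly from their quantum Hamiltonian, for any repulsion, temperature and coupling. In any trap, the two-point phase correlation differs from the product of the local coherence factors by at most the squared first-order coherence. The free energy of the infinite junction is enclosed between explicit functions of the correlations of two uncoupled gases on a finite ring. This turns the interferometric estimate of the coupling strength into an interval with a proven theoretical error. The bounds follow from an exact loop representation of two copies of a Bose gas.

&nbsp;

The relative phase of two weakly linked condensates carries information on both their coupling and their temperature [1]. In an elongated bosonic Josephson junction (BJJ) this phase becomes a field $\varphi(z)$. Betz *et al.* measured its two-point statistics and inferred the coupling $J$ or the temperature $T$ [2]. Their analysis rests on a harmonic theory [3], sampled by an Ornstein-Uhlenbeck (OU) process [4].

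The harmonic approximation has since been removed. Transfer operators solve the classical sine-Gordon model [5] and the classical two-field model with density fluctuations [6]. Thermal correlations of the quantum sine-Gordon model have been computed numerically [7]. Non-Gaussian correlations have been observed [8] and used to learn effective Hamiltonians [9]. All these treatments replace the atoms by a classical or low-energy field theory. Omitted terms can be classified [10], but to our knowledge their effect on the inferred coupling has not been bounded.

In this work we treat the one-dimensional (1D) quantum junction without such a replacement. We prove a two-sided bound on the phase correlation function, Eq. (3), and an optimal bound on finite-size effects, Eq. (9). We then enclose the free energy of the infinite junction, Eqs. (12) and (16), which yields an interval for $J/T$, Eq. (14). These results need neither a small parameter nor integrability.

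The junction consists of atoms of mass $m$ with contact repulsion $g>0$ in two identical wells,

$$
H=\sum_{a=1,2}\int dz\,\psi_a^\dagger\Big[-\frac{\hbar^2\partial_z^2}{2m}+V(z)-\mu+\frac g2\psi_a^\dagger\psi_a\Big]\psi_a-\hbar JX, \tag{1}
$$

where $J\ge0$ and $X=\int dz\,(\psi_1^\dagger\psi_2+\psi_2^\dagger\psi_1)$. Averages are grand canonical, with $\beta=1/k_BT$ and line density $\rho(z)$ per well. The usual length scales are $\lambda_T=2\hbar^2\rho/mk_BT$ and $l_J=\sqrt{\hbar/4mJ}$. We define

$$
\begin{gathered}
\alpha(z)=\frac{\langle\psi_1^\dagger(z)\psi_2(z)\rangle}{\rho(z)},\qquad
g_1(z,z')=\frac{\langle\psi_1^\dagger(z)\psi_1(z')\rangle}{\sqrt{\rho(z)\rho(z')}},\\
C(z,z')=\frac{\langle\psi_1^\dagger(z)\psi_2^\dagger(z')\psi_1(z')\psi_2(z)\rangle}{\rho(z)\rho(z')}.
\end{gathered}\tag{2}
$$

Without density fluctuations, $\alpha$ is the coherence factor $\langle\cos\varphi\rangle$ and $C$ is the in-situ phase correlation function $\langle\cos[\varphi(z)-\varphi(z')]\rangle$ of Ref. [2].

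Our first result is that, in any trap $V$,

$$
\big|\alpha(z)\alpha(z')-g_1^2(z,z')\big|\;\le\; C(z,z')\;\le\;\alpha(z)\alpha(z')+g_1^2(z,z'). \tag{3}
$$

Both bounds are equalities at $J=0$, and the upper one is an equality for an ideal gas. At large distance they force $C$ onto the plateau $\alpha(z)\alpha(z')$ at least as fast as $g_1^2$ decays. Since Eq. (3) contains no parameters, it is a test of thermal equilibrium.

The OU model fails this test at weak coupling. With $q=\lambda_T/l_J$ and $|z-z'|=\lambda_T$, it gives $C=\exp[-2(1-e^{-q})/q]$, $\alpha^2=e^{-2/q}$ and $g_1^2=\sqrt C/e$ [3,5]. For the coupling $J_3$ of Ref. [2], $q\simeq0.34$. Then $C\simeq0.184$ exceeds $\alpha^2+g_1^2\simeq0.160$, so these functions belong to no thermal state of Eq. (1).

To prove Eq. (3) we represent two copies of the system by random loops. Duplication is the classical route to Gaussian inequalities for ferromagnets [11], and it has given Griffiths inequalities for lattice bosons [12]. Our loops adapt those of Tóth, Aizenman and Nachtergaele, and Ueltschi for quantum spins [13], with the copy label in the role of the spin.

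We discretize $z$. This gives a Bose-Hubbard model on sites $x=(z,a)$, with a one-body Hamiltonian $h$, non-negative hopping amplitudes and on-site repulsion $U$. No estimate below depends on the lattice spacing. The 1D contact interaction needs no renormalization, so the inequalities pass to the continuum.

Two independent copies form one Bose gas whose atoms carry a label $\uparrow$ or $\downarrow$. Only equal labels interact. Two bosons on the same site are in a symmetric label state. On such states the projector onto equal labels is $1-E/2$, where

$$
E=\big(|\!\uparrow\downarrow\rangle+|\!\downarrow\uparrow\rangle\big)\big(\langle\uparrow\downarrow\!|+\langle\downarrow\uparrow\!|\big).
$$

On bosonic wave functions the doubled Hamiltonian is therefore

$$
H^{(2)}=\sum_i h_i+U\sum_{i<j}\delta_{x_ix_j}-\frac U2\sum_{i<j}\delta_{x_ix_j}E_{ij}. \tag{4}
$$

We write the bosonic trace of $e^{-\beta H^{(2)}}$ as an average over permutations and expand in the hopping and in the last term. Every contribution is non-negative. A vertex $E$ has matrix element 1 if the two incoming labels differ and the two outgoing labels differ, and 0 otherwise.

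At each vertex we join the two incoming world lines to each other, and likewise the two outgoing ones. A diagram $\omega$ then falls into closed loops. At every vertex a loop reverses its direction in imaginary time and flips its label. A closed loop has an even number of such turns and hence exactly two labelings. Thus

$$
Z^2=\sum_\omega c_\omega\prod_{\text{loops}}2,\qquad c_\omega\ge0, \tag{5}
$$

where the sum includes integrals over vertex times and $c_\omega$ does not depend on labels. The construction holds on any graph. It also allows the hopping and $U\ge0$ to depend on imaginary time.

Now consider $G_n=\langle\psi^\dagger_{y_1}\cdots\psi^\dagger_{y_n}\psi_{x_n}\cdots\psi_{x_1}\rangle$ and $\gamma_{ij}=\langle\psi^\dagger_{y_j}\psi_{x_i}\rangle$. A field operator ends or starts a world line, with a positive coefficient that is independent of its label. Diagrams then also contain $n$ open paths, which define a pairing $\mathcal P$ of the $2n$ insertions. Let $W_{\mathcal P}\ge0$ be the total weight of the diagrams with this pairing, divided by $Z^2$.

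A path from a $y$ to an $x$ has an even number of turns and requires equal labels at its ends. A path between two $x$'s or two $y$'s requires opposite labels. Any correlation function of the doubled system is the sum of $W_{\mathcal P}$ over the pairings compatible with its labels.

If all labels are $\uparrow$ we obtain $G_n$, and $x_1$ must be paired with some $y_j$. That pairing stays compatible when $x_1$ and $y_j$ are relabeled $\downarrow$. The relabeled correlation function factorizes into $\gamma_{1j}$ times $G_{n-1}$ of the remaining points. Summing over $j$ and iterating gives

$$
0\le G_n\le\sum_{\sigma\in S_n}\prod_{i=1}^n\gamma_{i\sigma(i)}. \tag{6}
$$

Wick's rule, evaluated with the *interacting* one-body density matrix, is thus an upper bound.

For $n=2$, let $W_1,W_2,W_3$ belong to the pairings $(x_1y_1)(x_2y_2)$, $(x_1y_2)(x_2y_1)$ and $(x_1x_2)(y_1y_2)$. Then

$$
G_2=W_1+W_2,\qquad\gamma_{11}\gamma_{22}=W_1+W_3,\qquad\gamma_{12}\gamma_{21}=W_2+W_3 .
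$$

These three numbers obey the triangle inequalities. The choice $y_1=(z,1)$, $x_1=(z,2)$, $y_2=(z',2)$, $x_2=(z',1)$ proves Eq. (3).

To relate the plateau to $J$ we turn to a homogeneous junction. Let $Z_L(\theta)$ be its partition function on a ring of length $L$, with the same phase twist $\theta$ in both wells. We write $Z_L=Z_L(0)$ and $p_L=\ln Z_L/\beta L$. The bulk pressure is $p=\lim_{L\to\infty}p_L$.

We modify the two copies at one cross section of the ring, in two ways. First, we let every atom change its label there. This joins the copies into one ring of length $2L$. A loop keeps its two labelings if its spatial winding number $w$ is even, and has none if $w$ is odd. Its weight is $|2\cos(\pi w/2)|$.

Second, we instead apply opposite twists $\pm\theta$ to the two labels. Label and time direction flip together, so the two labelings of a loop acquire the phases $e^{\pm i\theta w}$. Its weight is $2\cos\theta w$, as in the oriented-loop construction of Ref. [14]. Since $Z_L(\theta)$ is real and even, comparing the weights at $\theta=\pi/2$ gives

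$$
Z_L(\pi/2)^2\le Z_{2L}\le Z_L^2. \tag{7}
$$

The right inequality is a quantum counterpart of Ruozzi's bound for covers of classical ferromagnets [15].

In the continuum the twist adds $\hbar\theta P/mL+\hbar^2\theta^2N/2mL^2$ to $H$. The total momentum $P$ commutes with $H$ and with the atom number $N$, and it is odd under reflection. Hence

$$
Z_L(\theta)=\mathrm{Tr}\Big[e^{-\beta(H+\hbar^2\theta^2N/2mL^2)}\cosh\frac{\beta\hbar\theta P}{mL}\Big]. \tag{8}
$$

Using $\cosh\ge1$ in Eq. (7) yields $p_L(\mu-\pi^2\hbar^2/8mL^2)\le p_{2L}(\mu)\le p_L(\mu)$. Under repeated doubling the shifts form a geometric series, and we obtain our second result,

$$
p_L\Big(\mu-\frac{\pi^2\hbar^2}{6mL^2}\Big)\le p(\mu)\le p_L(\mu). \tag{9}
$$

The constant is optimal. Uncoupled impenetrable bosons have ground-state energy $\pi^2\hbar^2N(N^2-1)/6mL^2$ per well. They attain the left bound at $T=0$ whenever $\rho L$ is an integer.

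It is convenient to express Eq. (9) through a density. We choose $\bar\rho$ and $\lambda=2\hbar^2\bar\rho/mk_BT$ so that $\bar\rho$ bounds the density per well on the rings $L,2L,4L,\dots$. This is required at couplings $0$ and $J$ and at chemical potential $\mu+\hbar^2/2m\lambda^2$. Any sufficiently large $\bar\rho$ qualifies. In Ref. [2] the shift would be about $10^{-3}\mu$, so that $\lambda\simeq\lambda_T$. We then have

$$
0\le\beta L(p_L-p)\le\eta,\qquad
\eta=\frac{\pi^2\lambda}{6L}\quad\text{or, if } L\ge4\lambda,\quad\eta=3e^{-L/2\lambda}. \tag{10}
$$

The first choice follows from Eq. (9), since $\partial_\mu p_L\le2\bar\rho$. The second is proved in the supplementary information.

We can now bound the free energy gained by tunneling in a length $L$ of the *infinite* junction. In units of $k_BT$ it is

$$
F(t)=\beta L\,[p(J)-p(0)],\qquad t=\hbar J/k_BT .
$$

The input refers to uncoupled gases on the ring, at the same $\mu$ and $T$, and carries a subscript 0. Let $n_k$ be the momentum occupations of one gas. Since $C_0=g_1^2$,

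$$
S\equiv\tfrac12\langle X^2\rangle_0=\sum_kn_k(1+n_k)=\rho_0^2L\Lambda,\qquad
\Lambda=\frac1{\rho_0}+\int_0^LC_0(z,0)\,dz .
$$

We also define the static response $D$ by $Z_L(J)/Z_L(J{=}0)=1+Dt^2+O(t^4)$. The supplementary information shows that

$$
1-\frac{\beta g}{3\Lambda}\le\frac DS\le1. \tag{11}
$$

Our third result reads

$$
\ln\cosh\big(t\sqrt{2D}\big)-\eta\;\le\;F(t)\;\le\;-\ln\!\big[1-4S\sinh^2(t/2)\big]+\eta. \tag{12}
$$

The upper bound applies whenever the bracket is positive, and it needs the density condition only at $J=0$.

By Eq. (10) it suffices to bound $R=Z_L(J)/Z_L(J{=}0)$. For the lower bound we apply Eq. (5) to a single gas and identify the two copies with the two wells. Tunneling inserts additional label flips, and each loop must carry an even number of them. A loop of total duration $\beta\ell$ therefore has weight $2\cosh t\ell$, so that

$$
R=\mathbb E\prod_{\text{loops}}\cosh t\ell,\qquad 2D=\mathbb E\sum_{\text{loops}}\ell^2. \tag{13}
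$$

Here $\mathbb E$ is the normalized average (5). The function $\ln\cosh\sqrt u$ is concave and vanishes at $u=0$, so the product is at least $\cosh(t\sqrt{\sum\ell^2})$. The function $\cosh\sqrt u$ is convex, so Jensen's inequality gives $R\ge\cosh(t\sqrt{2D})$.

For the upper bound, the Golden-Thompson inequality $\mathrm{Tr}\,e^{A+B}\le\mathrm{Tr}\,e^Ae^B$ [16] gives $R\le\langle e^{tX}\rangle_0$. In normal order,

$$
e^{tX}=\;:\!\exp\!\int dz\,\psi^\dagger(e^{t\sigma_x}-1)\psi\!:\,,
$$

where $\sigma_x$ acts on the well index. All coefficients in this series are non-negative. By Eq. (6) each term is at most its Wick value, and the Wick values sum to

$$
\prod_{k,\pm}\frac1{1-(e^{\pm t}-1)n_k}=\prod_k\frac1{1-u_k},\qquad u_k=4n_k(1+n_k)\sinh^2\frac t2 .
$$

The series converges if $\sum_ku_k<1$, because then $|e^{\pm t}-1|n_k<1$. Finally $\prod_k(1-u_k)\ge1-\sum_ku_k$, which proves Eq. (12).

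For $L=\lambda$, Eq. (12) is a criterion for phase locking at any interaction strength. The gain per thermal length is at most $(\ln2+\pi^2/6)k_BT$ while $8S\sinh^2(t/2)\le1$. It grows at least linearly in $J$ once $t\sqrt D\gg1$. For a quasicondensate $t\sqrt D\simeq t\sqrt S\sim\lambda_T^2/l_J^2$, so this extends the condition $l_J\lesssim\lambda_T$ of Refs. [2,3].

These bounds calibrate the junction. The function $F$ is convex, and the bulk coherence gives a supporting line of slope $2L\rho\alpha$ at the true value of $t$. Denoting the two bounds in Eq. (12) by $F_-$ and $F_+$, we find

$$
F_-(t)-2L\rho\alpha\,t\;\le\;F_+(t')-2L\rho\alpha\,t' \tag{14}
$$

for every admissible $t'\ge0$. The left side is convex in $t$, so Eq. (14) confines $t$ to an interval. The interval is bounded if $2L\rho\alpha<\sqrt{2D}$.

To make it explicit we choose $t'=t_0=L\rho\alpha/S$. In the classical limit, $t=t_0$ is the first-order relation $\alpha=\lambda_T^2/8l_J^2$ of Ref. [5]. We set $r=t/t_0$ and $b=t_0\sqrt S$. With $\ln\cosh x\ge x^2/2-x^4/12$, Eq. (14) implies

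$$
(r-1)^2\le\frac{\beta g}{3\Lambda}r^2+\frac{b^2r^4}3+\frac{2\eta-\ln[1-4S\sinh^2(t_0/2)]-b^2}{b^2}. \tag{15}
$$

As an illustration we take values close to the setting $J_3$ of Ref. [2]: $\rho=\rho_0=72\,\mu\mathrm m^{-1}$, $\Lambda=\lambda=5.3\,\mu$m, $\beta g=0.011\,\mu$m and $\alpha=0.015$. For $L=30\lambda$ we have $\eta<10^{-6}$ and $b^2=0.00675$. The interval (14) contains $r=1$, whereas Eq. (15) fails at $r=0.92$ and at $r=1.09$. Hence

$$
0.92<\frac{\hbar J}{k_BT\,t_0}<1.09 .
$$

This error covers all orders in $J$, quantum and density fluctuations, and the coupling to the common phase. For the same $\alpha$, the harmonic relation $\alpha=e^{-l_J/\lambda_T}$ gives a coupling about two times too small.

At stronger coupling the interval widens, and the full distribution function of $X$ becomes useful. Let $\Gamma(t)=\ln\langle e^{tX}\rangle_0$, and let $\rho_t=\langle Ne^{tX}\rangle_0/(2L\langle e^{tX}\rangle_0)$ be the reweighted density. Both are properties of the uncoupled ring. We find

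$$
\Gamma(t)-2\beta g\rho_t^2L\sinh^2t-\eta\;\le\;F(t)\;\le\;\Gamma(t)+\eta. \tag{16}
$$

The upper bound was shown above, and the lower one is proved in the supplementary information. They can replace $F_\mp$ in Eq. (14). Relative to the bare tunneling term $2t\rho L$, the quantum error is about $\beta g\rho t$. This is at most of order $10^{-3}$ for all couplings and temperatures reported in Ref. [2].

Equation (12) also reaches the quantum regime. For this application only, we assume the standard Luttinger-liquid behavior of a *single* gas, which we do not prove. Its Green function decays with the power $1/2K$ of the space-time distance, where $K>1$, and exponentially beyond a length $\propto1/T$ [17]. Its thermal pressure is of order $T^2$ [18]. The precise form we use is that, at fixed $g$ and $\mu>0$, for small $T$ and all $L\ge\lambda$,

$$
D\asymp S\asymp LT^{1/K-1},\qquad p_0(T)-p_0(0)=O(T^2). \tag{17}
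$$

Here $\asymp$ means that the ratio lies between two positive constants. With no assumption on the coupled system, it follows that for small $J$ and $T$

$$
\rho\alpha\asymp J\,\Big[\max\big(T,\;J^{2K/(4K-1)}\big)\Big]^{1/K-2}. \tag{18}
$$

In particular $\rho\alpha\asymp J^{1/(4K-1)}$ as $T\to0$. These exponents are predicted by the sine-Gordon description [19]. The derivation in the supplementary information shows that the terms omitted there cannot change them, even in an infinite junction.

In summary, we have bounded the two-point phase correlations and the free energy of the 1D BJJ without a harmonic, classical-field or low-energy approximation. The bounds give a parameter-free equilibrium test in any trap, and a calibration of $J/T$ with a proven error for homogeneous junctions. They concern in-situ observables of Eq. (1). Expansion, imaging and transversally excited atoms must still be accounted for when they are applied to data, and we have not reanalyzed any measurement. The loop representation does not yet give a proof of the gap of the relative mode, which remains open.

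&nbsp;

**Supplementary information**

*Exponential bound in Eq. (10).* Let $w$ now be the total winding number of the world lines of one junction, so that $Z_L(\theta)/Z_L=\langle\cos\theta w\rangle$ [20]. Following the idea of complex rotations [21], we put $\theta=ix$ with $x=L/\lambda$ in Eq. (8). The hyperbolic cosine becomes a cosine, and $\mu$ is raised by $\hbar^2/2m\lambda^2$. Therefore

$$
\langle\cosh xw\rangle\le\exp\Big(2\bar\rho L\,\frac{\beta\hbar^2}{2m\lambda^2}\Big)=e^{x/2}.
$$

For integer $w$ we have $1-\cos(\pi w/2)\le w^2\le(\cosh xw-1)/(\cosh x-1)$. With $v=e^{-x/2}\le e^{-2}$ this gives

$$
1-\frac{Z_L(\pi/2)}{Z_L}\le\frac{e^{x/2}-1}{\cosh x-1}=\frac{2v}{(1+v)(1-v^2)}\le2v .
$$

By Eq. (7), $\ln Z_L-\frac12\ln Z_{2L}\le-\ln(1-2v)\le2.75\,v$. Summing over successive doublings,

$$
\beta L(p_L-p)\le2.75\sum_{j\ge0}2^{-j}v^{2^j}\le3v .
$$

*Proof of Eq. (11).* With $\psi_\pm=(\psi_1\pm\psi_2)/\sqrt2$ we have $X=N_+-N_-$. The uncoupled Hamiltonian is $H_0=H_d-Q$, where $H_d$ commutes with $X$ and

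$$
Q=-\frac g4\int dz\,(\psi_+^{\dagger2}\psi_-^2+\text{h.c.})
=\frac g8\int dz\,\big[4\hat n_1\hat n_2-(\psi_1^2+\psi_2^2)^\dagger(\psi_1^2+\psi_2^2)\big],
$$

with $\hat n_a=\psi_a^\dagger\psi_a$. The operator $Q$ changes $X$ by $\pm4$, and $Q\le\frac g2\int dz\,\hat n_1\hat n_2$. Hence

$$
\langle[X,[H_0,X]]\rangle_0=16\langle Q\rangle_0\le8g\rho_0^2L .
$$

The Duhamel function is $(X,X)_0=2D$. Harris' inequality [22] states that

$$
0\le\langle X^2\rangle_0-(X,X)_0\le\frac\beta{12}\langle[X,[H_0,X]]\rangle_0 .
$$

Thus $0\le S-D\le\beta g\rho_0^2L/3$.

*Lower bound in Eq. (16).* Let $\varrho=e^{-\beta H_0}/Z_0$ and $B=e^{tX-\Gamma}$. The states $\sigma=B^{1/2}\varrho B^{1/2}$ and $\sigma'=\varrho^{1/2}B\varrho^{1/2}$ have the same spectrum, and so the same entropy $s$. The Hiai-Petz inequality [23] bounds the relative entropy by

$$
\mathrm{Tr}\,\sigma'(\ln\sigma'-\ln\varrho)\le\mathrm{Tr}\,\varrho B\ln B=t\,\mathrm{Tr}\,\sigma X-\Gamma .
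$$

This means $s\ge\Gamma-t\,\mathrm{Tr}\,\sigma X+\beta\,\mathrm{Tr}\,\sigma'H_0+\ln Z_0$. The Gibbs variational principle with trial state $\sigma$ then gives

$$
\ln R\ge\Gamma+\beta\,\mathrm{Tr}\,\varrho\Big[\tfrac12(H_0B+BH_0)-B^{1/2}H_0B^{1/2}\Big].
$$

The part $H_d$ cancels in the bracket. Since $Q$ changes $X$ by $\pm4$, we have $\frac12(QB+BQ)=\cosh(2t)\,B^{1/2}QB^{1/2}$. Therefore

$$
\ln R\ge\Gamma-2\beta\sinh^2t\;\mathrm{Tr}\,\sigma Q .
$$

Each factor $e^{tX/2}$ in $\sigma$ is an interval of imaginary time with tunneling only, so Eq. (6) holds in $\sigma$. It gives $\mathrm{Tr}\,\sigma\hat n_1\hat n_2\le2\rho_t^2$ and hence $\mathrm{Tr}\,\sigma Q\le g\rho_t^2L$. Equation (10) completes the proof.

*Proof of Eq. (18).* We set $\hbar=m=k_B=1$ and define

$$
\nu=2-\frac1{2K},\qquad y=\frac J{T^\nu},\qquad f(J,T)=p(J,T)-p(0,T).
$$

By the Gibbs principle, $p$ is jointly convex in $(J,T)$. It is nondecreasing in both variables. Convexity in $\mu$ bounds the total density on a ring by $p_L(\mu+1)$. By Eq. (9), a single $\bar\rho$ thus serves for all small $J,T$ and all $L\ge\lambda$. With $x=L/\lambda\ge1$, Eq. (17) gives

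$$
Dt^2\asymp St^2\asymp xy^2,\qquad f\asymp T^2F/x .
$$

First let $y\le y_0$, with $y_0$ small. Then $t\le y$ for $T\le1$. We choose $x=\delta/y^2$, with $\delta$ fixed so that $4S\sinh^2(t/2)\le1/2$. For small enough $y_0$ we have $x\ge1$, and $\eta=\pi^2y^2/6\delta$ is less than half of $\ln\cosh(t\sqrt{2D})$. Equation (12) gives $F\asymp1$, that is, $f\asymp J^2T^{1/K-2}$.

For $y\ge y_0$, define $T'\ge T$ by $J=y_0T'^\nu$. Monotonicity in temperature and Eq. (17) give

$$
f(J,T)\le f(J,T')+O(T'^2)=O(J^{2/\nu}).
$$

On any fixed range $y_0\le y\le y_1$, the matching lower bound follows from monotonicity in $J$. For $y\ge y_1$, define $T'\ge T$ by $J=y_1T'^\nu$ instead. Convexity and monotonicity give $2p(J/2,T')\le p(J,T)+p(0,2T')$. Together with Eq. (12) at $x=1$, this yields

$$
f(J,T)\ge2f(J/2,T')-O(T'^2)\ge(cy_1-c')\,T'^2 ,
$$

where $c,c'>0$ do not depend on $y_1$. Fixing $y_1$ large proves $f\asymp J^{2/\nu}$ for all $y\ge y_0$.

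Finally, convexity in $J$ gives $f(J,T)/J\le2\rho\alpha\le f(2J,T)/J$, which proves Eq. (18).

&nbsp;

[1] R. Gati *et al.*, Phys. Rev. Lett. **96**, 130404 (2006).

[2] T. Betz *et al.*, Phys. Rev. Lett. **106**, 020407 (2011).

[3] N. K. Whitlock and I. Bouchoule, Phys. Rev. A **68**, 053609 (2003).

[4] H.-P. Stimming, N. J. Mauser, J. Schmiedmayer, and I. E. Mazets, Phys. Rev. Lett. **105**, 015301 (2010).

[5] P. Grišins and I. E. Mazets, Phys. Rev. A **87**, 013629 (2013).

[6] S. Beck, I. E. Mazets, and T. Schweigler, arXiv:1712.01190.

[7] M. Tóth, J. H. Pixley, G. Takács, and M. Kormos, arXiv:2604.12585.

[8] T. Schweigler *et al.*, Nature **545**, 323 (2017).

[9] T. V. Zache *et al.*, arXiv:1909.12815; R. Ott *et al.*, arXiv:2401.01308.

[10] Y. D. van Nieuwkerk and F. H. L. Essler, arXiv:2003.07873.

[11] J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974); C. M. Newman, Z. Wahrsch. Verw. Gebiete **33**, 75 (1975); M. Aizenman, Commun. Math. Phys. **86**, 1 (1982).

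[12] T. Miyao, arXiv:1507.05355.

[13] B. Tóth, Lett. Math. Phys. **28**, 75 (1993); M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994); D. Ueltschi, J. Math. Phys. **54**, 083301 (2013).

[14] R. J. Baxter, S. B. Kelland, and F. Y. Wu, J. Phys. A **9**, 397 (1976).

[15] N. Ruozzi, in *Advances in Neural Information Processing Systems* **25** (2012).

[16] S. Golden, Phys. Rev. **137**, B1127 (1965); C. J. Thompson, J. Math. Phys. **6**, 1812 (1965).

[17] F. D. M. Haldane, Phys. Rev. Lett. **47**, 1840 (1981); M. A. Cazalilla, J. Phys. B **37**, S1 (2004).

[18] I. Affleck, Phys. Rev. Lett. **56**, 746 (1986).

[19] E. Orignac and T. Giamarchi, Phys. Rev. B **57**, 11713 (1998); V. Gritsev, A. Polkovnikov, and E. Demler, Phys. Rev. B **75**, 174511 (2007).

[20] E. L. Pollock and D. M. Ceperley, Phys. Rev. B **36**, 8343 (1987).

[21] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

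[22] A. B. Harris, J. Math. Phys. **8**, 1044 (1967).

[23] F. Hiai and D. Petz, Commun. Math. Phys. **143**, 99 (1991).
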